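\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\W}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\ga}{\gamma}
\newcommand{\vth}{\vartheta}
\newcommand{\vph}{\varphi}
\newcommand{\vep}{\varepsilon}
\newcommand{\ti}{\widetilde}
\newcommand{\vp}{\vec{p}}
\newcommand{\vx}{\vec{x}}
\newcommand{\vy}{\vec{y}}
\newcommand{\vn}{\vec{n}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}{Definition}

\title{Massless asymptotic fields\\ without locality or clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
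\maketitle

\begin{abstract}\noindent
We study quantum fields whose commutators decay in spacelike directions only as the power $-\kappa$ of the distance from the lightcone. For $\kappa>2$ we show that commutators of the approximants of massless asymptotic fields become central, at a power rate, in every positive energy representation. In the vacuum representation this gives the canonical commutation relations and the Fock scalar product in the limit, with no clustering assumption and no condition on the mass spectrum. We also prove strong convergence of the asymptotic creation and annihilation operators, which is a hypothesis in the nonlocal theory of Duch and Herdegen. For this we need a spectral condition, but a much weaker one than theirs: it suffices that the part of the state with mass in $(0,\mu]$ has norm $O((\log\log1/\mu)^{-s})$ for some $s>1/2$. An example shows that convergence fails for $\kappa=2$, so the range of $\kappa$ is optimal.

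\vspace{1ex}
\noindent
keywords: nonlocal quantum fields, massless particles, asymptotic fields, Haag-Ruelle theory
\end{abstract}

\section{Introduction}

The collision theory of massless bosons is due to Buchholz \cite{bu77}, who also extended it to a class of charged representations \cite{bu82}. It rests on the Huygens principle. An operator sent to future null infinity eventually commutes with everything localized in a suitable future lightcone, so convergence on the vacuum spreads to a dense set of vectors. This argument needs strict locality. If commutators merely decay, it breaks down: the bound on the norm of an approximant grows linearly with time, while its spacelike separation from a fixed operator stays bounded.

Duch and Herdegen \cite{dh15} built a theory for such nonlocal fields, using the energy bounds of \cite{bu90,he14}. They assume power decay of commutators with an exponent $\kappa>2$, and three further hypotheses. First, the existence of asymptotic field operators is postulated (their Assumptions 1 and 2). Second, scattering states of particles with disjoint sets of directions are constructed under a condition of Herbst type \cite{hr71,dy05},
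\begin{equation}\label{herbst}
 \int_0^1\big\|E(0<\sqrt{P^2}\leq\mu)\,C\W\big\|\,\frac{d\mu}{\mu}<\infty\,,
\end{equation}
on the operators $C$ which create the particles from the vacuum $\W$. Third, the Fock structure is derived from a clustering property of four-point functions (their Assumption 3). Alazzawi and Dybalski \cite{ad17}, who simplified the local theory, suggested that their ergodic method should help to remove the third hypothesis; we know of no proof in the literature. In local theories, Duell \cite{du17} replaced conditions like \eqref{herbst} by a strengthened Reeh-Schlieder property.

Here we keep the decay assumption of \cite{dh15} and obtain the following.
\begin{enumerate}
\item In any positive energy representation, commutators of approximants are asymptotically translation invariant and central (Theorem~\ref{central}).
\item In the vacuum representation the canonical commutation relations and the Fock scalar product hold in the limit (Theorem~\ref{fock}). Neither clustering, nor a spectral condition, nor disjointness of directions is assumed.
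\item The asymptotic creation and annihilation operators exist as strong limits on all vectors of bounded energy (Theorem~\ref{main} and Corollary~\ref{cyl}). In place of \eqref{herbst} we need only
\begin{equation}\label{reg}
 \sum_{j\geq0}\vep_j(C)<\infty\,,\qquad
 \vep_j(C)=\big\|E\big(e^{-2^{j+1}}<\sqrt{P^2}\leq e^{-2^j}\big)\,C\W\big\|\,,
\end{equation}
and only for a set of operators generating the one-particle space.
\item For $\kappa=2$ the last result is false, even for weak limits (Theorem~\ref{sharp}).
\end{enumerate}
For comparison, \eqref{herbst} implies $\sum2^j\vep_j<\infty$, while $\sum\vep_j^2<\infty$ holds for every operator. We do not know whether \eqref{reg} can be dropped altogether.

The main tool is a substitute for the Huygens principle (Proposition~\ref{huygens}). The commutator $Z$ of two approximants at time $R$ is a sum over many directions of nearly commuting terms, so it nearly commutes with its own translates. By positivity of energy it then varies slowly, on all scales up to almost $R^{1/2}$. We may therefore translate it, at little cost, by more than $R^{1/\kappa}$, which is enough to make it nearly commute with any fixed operator. The two scales are in the right order exactly when $\kappa>2$.

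Several ingredients are borrowed. That commutativity and positivity of energy force translation invariance is a classical principle \cite{bo66}, and the quantitative form we use is Buchholz's lemma \cite{bu90}. Splitting into directions to control double commutators goes back to \cite{bu77} and is used in \cite{dh15}. Telescoping sums combined with commutators at unequal times appear in \cite{du17}.

We fix a time axis with unit vector $t$ and set the unit of length to $1$. We write $|x|$ for the Euclidean norm, $\br{x}=1+|x|$, $\hat p=\vp/|\vp|$, $p^\pm=p^0\pm|\vp|$, and
\[
 d(x)=\max\{|\vx|-|x^0|,0\}\,,\qquad\text{so that}\quad |d(x)-d(y)|\leq\sqrt2\,|x-y|\,.
\]
Fourier transforms carry no factors of $2\pi$: $\ti\phi(p)=\int e^{ip\cdot x}\phi(x)dx$, and likewise in one variable. The sign $\lesssim$ means inequality up to a constant, and $O(R^{-\infty})$ means $O(R^{-N})$ for every $N$.

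\section{Null asymptotes}

Let $U(x)=e^{iP\cdot x}$ be a continuous unitary representation of translations in a Hilbert space $\Hc$, whose spectral measure $E$ is supported in the closed future lightcone. No vacuum is assumed until Section~\ref{hr}. We put $H=P^0$, $B(x)=U(x)BU(-x)$ and
\[
 \|X\|_\La=\|XE(H\leq\La)\|\,,\qquad \D=\bigcup_{\La}E(H\leq\La)\Hc\,.
\]

\begin{dfn}[\cite{he14,dh15}]
The commutator of bounded operators $B_1$, $B_2$ is of $\kappa$-type if $\|[B_1,B_2(x)]\|\lesssim\br{d(x)}^{-\kappa}$.
\end{dfn}

Let $\F$ be a unital $*$-algebra of bounded operators in which all commutators are of $\kappa$-type. Except in Section~\ref{two}, $\kappa>2$. The property survives products, translations and smearing $B(\phi)=\int\phi(x)B(x)dx$ with Schwartz functions. We may thus assume that $\F$ is closed under these operations.

We write $B\{m\}=B(\phi)$ when $m=\ti\phi$, and call $m$ the multiplier. Clearly $\|B\{m\}\|_\La\leq\|\phi\|_1\|B\|_\La$. The (energy-momentum) \emph{transfer} of $B$ is the smallest closed set $S$ such that $B\{m\}=0$ whenever $m$ has compact support disjoint from $S$. Then $B$ maps $E(\Delta)\Hc$ into $E(\overline{\Delta+S})\Hc$. In particular, for operators with transfers in a fixed compact set, $\|X_1\cdots X_n\|_\La\leq\prod\|X_i\|_{\La'}$ with a fixed $\La'$. We use this without comment.

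Let $\F_c\subseteq\F$ consist of the operators with compact transfer, and $\F_+\subseteq\F_c$ of those whose transfer lies in $\{p^0>0,\ \vp\neq0\}$. Fix a smooth real function $g$ with $\supp g\subseteq[\tau_1,\tau_2]\subset(0,\infty)$ and $\int g=1$, and put $g_R(\tau)=R^{-1}g(\tau/R)$.

\begin{dfn}
For $B\in\F_+$ choose $\vph\in C_c^\infty(\mR^3\setminus0)$ equal to $1$ near the spatial projection of the transfer of $B$. Set
\[
 \vph_\tau(\vy)=\int e^{-i\tau|\vp|+i\vp\cdot\vy}\vph(\vp)\frac{d^3p}{(2\pi)^3}\,,\qquad
 B^\tau=\int\vph_\tau(\vy)B(\tau,\vy)\,d^3y\,,
\]
and $B_R=\int g_R(\tau)B^\tau d\tau$.
\end{dfn}

Thus $B^\tau$ and $B_R$ arise from $B$ by the multipliers $e^{i\tau p^-}$ and $\ti g(Rp^-)$. They do not depend on $\vph$ and are linear in $B$. The approximants of \cite{dh15}, which are smeared over timelike cylinders, will be reduced to these in Corollary~\ref{cyl}.

Positivity of energy enters through the following version of Buchholz's lemma \cite{bu90}.

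\begin{lem}\label{buch}
Let $e$ be a future timelike vector, $F_s=E(e\cdot P\leq s)$, and let $W$ be a bounded operator with transfer in $\{e\cdot p\leq-\epsilon\}$, $\epsilon>0$. Then $\|WF_\La\|^2$ and $\|W^*F_\La\|^2$ are at most $(1+\La/\epsilon)\|[W,W^*]F_\La\|$.
\end{lem}
\begin{proof}
Let $c=\|[W,W^*]F_\La\|$. For $s\leq\La$ we have $\|W^*F_s\|^2\leq\|WF_s\|^2+c$ and $\|WF_s\|=\|F_{s-\epsilon}WF_s\|\leq\|W^*F_{s-\epsilon}\|$. Iterate, using $F_s=0$ for $s<0$.
\end{proof}

\section{Asymptotic relations}

Lowering $\kappa$ if necessary, we assume $2<\kappa\leq3$ and fix
\[
 \ga=\frac{\kappa-2}{100}\,,\qquad q=1+\ga\,,\qquad \beta=\frac12-2\ga\,,\qquad \delta=\frac\ga3\,.
\]

\begin{dfn}
A \emph{creation packet} of scale $R$ is an operator $X=\int B^\tau d\nu(\tau)$, where $B\in\F_+$ and $\nu$ is a complex measure on $[R,R^q]$ whose total variation is bounded by a fixed constant. A \emph{packet} is a creation packet or its adjoint.
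\end{dfn}

From now on $R$ is large. Constants may depend on $\La$ and on the fixed operators and vectors involved, but not on $R$, $\nu$ or the auxiliary scales below.

For $R^{-\beta}\leq\vth\leq1$ choose a maximal $\vth/2$-separated set $\{\vn_a\}$ on the unit sphere. Choose a smooth partition of unity $\{\eta_a\}$ with $\eta_a$ supported within distance $\vth$ of $\vn_a$ and with derivatives of order $j$ bounded by $\mathrm{const}_j\,\vth^{-j}$. Put $\theta_{ab}=|\vn_a-\vn_b|$. For $\theta\geq\vth$ and fixed $a$, there are $\lesssim\theta^2/\vth^2$ indices $b$ with $\theta_{ab}\leq\theta$. Replacing $\vph$ by $\vph_a(\vp)=\vph(\vp)\eta_a(\hat p)$ splits each packet as $X=\sum_aX_a$. The following facts are proved in the Appendix.

\begin{lem}\label{wave}
For $\tau\in[R,R^q]$ and every $N$,
\[
 \|\br{|\vy|-\tau}^N\vph_{a,\tau}\|_2\lesssim\vth\,,\qquad \|\vph_{a,\tau}\|_1\lesssim\tau\vth^2\,.
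\]
The integral of $|\vph_{a,\tau}|$ over the complement of the set
\begin{equation}\label{cell}
 \big||\vy|-\tau\big|\leq R^\ga\,,\qquad |\hat y-\vn_a|\leq4\vth
\end{equation}
is $O(R^{-\infty})$.
\end{lem}

\begin{lem}\label{cells}
Let $X$ and $Y$ be packets of scale $R$.\\
(i) $\|X_a\|_\La\lesssim\vth$. In particular $\|X\|_\La\lesssim1$.\\
(ii) If $\theta\geq16\vth$ and $|x|+R^\ga\leq R\theta^2/32$, then
\[
 \sum_{\theta_{ab}\geq\theta}\|[X_a(x),Y_b]\|\lesssim R^{-98\ga}\,\theta^{2-2\kappa}\,.
\]
(iii) If $\ell=1/\vth\in[R^{2\ga},R^\beta]$ and $|x|\leq\ell R^\ga$, then
\[
 \sum_{a,b}\|[X_a(x),Y_b]\|_\La\lesssim\ell R^{-\ga}\,.
\]
\end{lem}
\begin{proof}
By the triangle inequality it suffices to treat sharp times $\tau,\tau'\in[R,R^q]$.

(i) Put $w(\vy)=\br{|\vy|-\tau}$. Since $\kappa>2$, the integral of $\br{\vy-\vy'}^{-\kappa}$ over $\vy'$ in any sphere is bounded, uniformly in $\vy$ and in the sphere. Hence
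\begin{align*}
 \|[X_a,X_a^*]\|&\lesssim\int|\vph_{a,\tau}(\vy)\vph_{a,\tau}(\vy')|\,\br{\vy-\vy'}^{-\kappa}d^3y\,d^3y'\\
 &\leq\|w\vph_{a,\tau}\|_2^2\,\sup_{\vy}\int\br{\vy-\vy'}^{-\kappa}w(\vy')^{-2}d^3y'\lesssim\vth^2\,.
\end{align*}
Apply Lemma~\ref{buch}. The bound on $X$ follows by taking $\vth=1$.

(ii) Up to $O(R^{-\infty})$ we may restrict the two wave functions to their sets \eqref{cell}. For $\vy$, $\vy'$ in these sets, $|\hat y-\hat y'|\geq\theta_{ab}/2$, and
\[
 |\tau\hat y-\tau'\hat y'|-|\tau-\tau'|
 =\frac{\tau\tau'|\hat y-\hat y'|^2}{|\tau\hat y-\tau'\hat y'|+|\tau-\tau'|}
 \geq\frac R2|\hat y-\hat y'|^2\geq\frac{R\theta_{ab}^2}{8}\,.
\]
Therefore $d\big(x+(\tau,\vy)-(\tau',\vy')\big)\geq R\theta_{ab}^2/8-2R^\ga-\sqrt2|x|\geq R\theta_{ab}^2/16$, and
\[
 \|[X_a(x),Y_b]\|\lesssim R^{2q}\vth^4(R\theta_{ab}^2)^{-\kappa}\,.
\]
Now use $\sum_{\theta_{ab}\geq\theta}\theta_{ab}^{-2\kappa}\lesssim\vth^{-4}\theta^{2-2\kappa}$ and $2q-\kappa=-98\ga$.

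(iii) Take $\theta^2=R^{-\ga}/\ell$. Then $\theta^2/\vth^2\geq R^\ga$ and $R\theta^2\geq\ell R^{3\ga}$, so (ii) applies. As $\kappa-1\leq2$ and $\ell^{\kappa-2}\leq R^{50\ga}$, the pairs with $\theta_{ab}\geq\theta$ contribute
\[
 \lesssim R^{-98\ga}(\ell R^\ga)^{\kappa-1}\leq\ell R^{-46\ga}\,.
\]
There are $\lesssim\theta^2\vth^{-4}$ other pairs. By (i) they contribute $\lesssim\theta^2\vth^{-2}=\ell R^{-\ga}$.
\end{proof}

\begin{thm}\label{central}
Let $X$, $Y$, $V$ be packets of scale $R$, let $A\in\F_c$, and put $Z=[X,Y]$. Then
\begin{align}
 \|Z(x)-Z\|_\La&\lesssim R^{-\delta}+|x|R^{-\beta}\,,\label{slow}\\
 \|[Z,V]\|_\La&\lesssim R^{-\delta}\,,\label{ZV}\\
 \|[Z,A]\|_\La&\lesssim R^{-\delta}\,.\label{ZA}
\end{align}
If $X$ and $Y$ are both creation packets, then $\|Z\|_\La\lesssim R^{-\delta}$.
\end{thm}
\begin{proof}
\emph{Step 1: the diagonal part.} Let $\omega_0>0$ be a lower bound for $|p^0|$ and $|\vp|$ on the transfers of $X$ and $Y$, and let $K=16+1/\omega_0$. For $\ell=1/\vth\in[R^{2\ga},R^\beta]$ put
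\[
 Z^\ell=\sum_{\theta_{ab}\leq K\vth}[X_a,Y_b]\,.
\]
Each index has boundedly many partners in this sum, so $\|Z^\ell\|_\La\lesssim1$. Expand $[Z^\ell,V]$ and $[Z^\ell(x),Z^{\ell*}]$ by the Leibniz rule. Each term is a commutator of two pieces, multiplied by one or two further pieces, respectively. Each such commutator occurs boundedly often. Parts (i) and (iii) of Lemma~\ref{cells} give
\begin{equation}\label{ZZ}
 \|[Z^\ell,V]\|_\La\lesssim R^{-\ga}\,,\qquad
 \|[Z^\ell(x),Z^{\ell*}]\|_\La\lesssim\ell^{-1}R^{-\ga}\quad(|x|\leq\ell R^\ga)\,.
\end{equation}
For $\ell_0=R^{2\ga}$, part (ii) with $\theta=16/\ell_0$ gives
\begin{equation}\label{Z0}
 \|Z-Z^{\ell_0}\|\lesssim R^{-90\ga}\,.
\end{equation}
This proves \eqref{ZV}.

For larger $\ell$ we use the transfer in place of \eqref{Z0}. We claim that
\begin{equation}\label{exact}
 Z\{m\}=Z^\ell\{m\}\qquad\text{if}\quad\supp m\subseteq\{|k|\leq1/\ell\}\,.
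\end{equation}
If $X$ and $Y$ are of the same kind, both sides vanish, because the energy transfer of every term has modulus at least $2\omega_0$. If they are of opposite kinds, an omitted term transfers spatial momenta $\vp-\vp\,'$ with $|\vp-\vp\,'|\geq\omega_0|\hat p-\hat p'|\geq\omega_0(K-2)\vth>1/\ell$.

\emph{Step 2: the rapidly varying part is small.} Let $h\in C_c^\infty(\mR^4)$ equal $1$ for $|k|\leq1/2$ and vanish for $|k|\geq1$. For any multiplier write $m_\rho(k)=m(\rho k)$. Fix $\rho_*$ so small that $Z\{h_{\rho_*}\}=Z$. Let $\rho$ run over the numbers $2^j\rho_*\leq R^\beta$, $j\geq0$, and let $\rho_1$ be the largest of them. Then
\[
 Z-Z\{h_{\rho_1}\}=\sum_{\rho<\rho_1}Z\{h_\rho-h_{2\rho}\}\,.
\]
Future timelike vectors span $\mR^4$. Hence $h-h_2$ is a finite sum of smooth multipliers $m=\ti\phi$, each supported in a set $\{|k|\leq1,\ \pm e\cdot k\geq c\}$ with $e$ future timelike and $c>0$. Fix one of these and put
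\[
 \ell=\max\{\rho,\ell_0\}\,,\qquad W=Z^\ell\{m_\rho\}\,.
\]
By \eqref{Z0} if $\rho<\ell_0$, and by \eqref{exact} otherwise, $\|Z\{m_\rho\}-W\|\lesssim R^{-\ga}$. Moreover,
\[
 \|[W,W^*]\|_\La\leq\int|\phi(x)\phi(x')|\,\big\|\big[Z^\ell(\rho x-\rho x'),Z^{\ell*}\big]\big\|_\La\,dx\,dx'\lesssim\ell^{-1}R^{-\ga}\,.
\]
Here we used \eqref{ZZ} for $|x-x'|\leq R^\ga$ and the rapid decay of $\phi$ elsewhere. One of $W$, $W^*$ lowers $e\cdot P$ by at least $c/\rho$, and $e\cdot P$ is comparable with $H$. Lemma~\ref{buch} yields
\[
 \|W\|_\La^2\lesssim(1+\rho)\,\ell^{-1}R^{-\ga}\lesssim R^{-\ga}\,.
\]
Summing over the $O(\log R)$ values of $\rho$, we obtain
\begin{equation}\label{smooth}
 \|Z-Z\{h_{\rho_1}\}\|_\La\lesssim R^{-\delta}\,.
\end{equation}
The first derivatives of $x\mapsto Z\{h_{\rho_1}\}(x)$ have norm $\|\cdot\|_\La\lesssim1/\rho_1\lesssim R^{-\beta}$, so \eqref{slow} follows. For two creation packets $Z\{h_{\rho_1}\}=0$, which gives the last assertion.

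\emph{Step 3: commutation with $A$.} Let $s=R^{\beta-\ga}$ and $x=-st$. By \eqref{slow}, $\|Z(x)-Z\|_\La\lesssim R^{-\delta}$. Up to $O(R^{-\infty})$, the operator $X(x)$ is smeared over points $(\tau-s,\vy)$ with $|\vy|\geq\tau-R^\ga$. At such points $d\geq s/2$. Hence
\[
 \|[X(x),A]\|\lesssim R^qs^{-\kappa}\leq R^{-40\ga}\,,
\]
and the same holds for $Y$. The Leibniz rule and Lemma~\ref{cells}(i) give $\|[Z(x),A]\|_\La\lesssim R^{-40\ga}$, and \eqref{ZA} follows.
\end{proof}

\section{Asymptotic fields}

If $X$ commutes with $A$, then $\|XA\Psi\|\leq\|A\|\|X\Psi\|$. This is how the Huygens principle is used in the local theory. We now prove an inequality of the same form from Theorem~\ref{central}.

Fix a smooth function $0\leq\chi\leq1$, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. Given $\omega>0$, put $\chi_j=\chi(2H/\omega-j)$. Then $\chi_0=0$, and each vector of $\D$ is fixed by $\chi_j$ for large $j$. We write $X^\#$ for either $X$ or $X^*$.

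\begin{pr}\label{huygens}
Let $X$ be a creation packet of scale $R$ with transfer in $\{p^0\geq\omega\}$. For $A\in\F_c$, $\Psi\in\D$ and $n\geq1$,
\[
 \|X^\#\chi_nA\Psi\|\leq\sqrt{n+1}\,\|A\|\,\|X\Psi\|+O(R^{-\delta/8})\,.
\]
\end{pr}
\begin{proof}
Put $\sigma=R^{-\delta/8}$ and $Z=[X^*,X]$, and choose $n'\geq n$ with $\chi_{n'}\Psi=\Psi$. Let $Y$ stand for any of the uniformly bounded operators $V\chi_j$, where $V\in\{1,X,X^*,A\}$ and $j\leq n'$. For a large fixed $N$, the operator $T=\chi_NZ\chi_N$ is selfadjoint, uniformly bounded, and satisfies
\[
 [T,Y]=[Z,V]\chi_j+V[Z,\chi_j]\,.
\]
Write $\chi_j=\int\phi(s)e^{isH}ds$ with a Schwartz function $\phi$. Then
\[
 [Z,\chi_j]=\int\phi(s)\big(Z-Z(st)\big)e^{isH}ds\,,
\]
and this operator acts only between states of bounded energy. Theorem~\ref{central} therefore gives $\|[T,Y]\|\lesssim\sigma^8$.

Let $\zeta(z)=1-\chi(z-1)$, so that $\zeta=0$ for $z\leq0$ and $\zeta=1$ for $z\geq1$. Define
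\[
 \Theta=\zeta(T/\sigma^2)\,,\qquad Q=(\sigma^2+\Theta T\Theta)^{1/2}\,,\qquad S=Q^{-1}\,.
\]
Then $\|S\|\leq\sigma^{-1}$ and $STS\leq1$. All three operators are functions of $T$ with $C^2$-norm $\lesssim\sigma^{-5}$ on a fixed interval containing its spectrum. For $u\in C_c^2$ we have $\|[u(T),Y]\|\leq\|[T,Y]\|\int|s\,\ti u(s)|ds$, and the integral is controlled by the $C^2$-norm and the support of $u$. Hence
\begin{equation}\label{funct}
 \|[\Theta,Y]\|+\|[Q,Y]\|+\|[S,Y]\|\lesssim\sigma^3\,.
\end{equation}

We now repeat the recursion of Lemma~\ref{buch} with the weight $S$. Let $u_j=\|X^*\chi_jS\|$ and $v_j=\|X\chi_jS\|$, so that $u_0=v_0=0$. By \eqref{funct},
\[
 S\chi_jZ\chi_jS=S\chi_jT\chi_jS=\chi_jSTS\chi_j+O(\sigma^2)\,.
\]
Since $X^*X=XX^*+Z$, this gives $v_j^2\leq u_j^2+1+O(\sigma^2)$. Next, $X^*$ lowers the energy by at least $\omega$, so $X^*\chi_j=\chi_{j-1}X^*\chi_j$, and
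\[
 u_j\leq\|S\chi_{j-1}X^*\chi_j\|+O(\sigma^3)\leq v_{j-1}+O(\sigma^3)\,.
\]
By induction, $u_n,v_n\leq\sqrt{n+1}$ for large $R$. Consequently,
\[
 \|X^\#\chi_nA\Psi\|\leq\sqrt{n+1}\,\|QA\chi_{n'}\Psi\|\leq\sqrt{n+1}\,\|A\|\,\|Q\Psi\|+O(\sigma^3)\,.
\]
It remains to bound $\|Q\Psi\|^2=\sigma^2\|\Psi\|^2+(\Theta\Psi,T\Theta\Psi)$. By \eqref{funct},
\[
 \Theta\Psi=\chi_{n'}\Theta\Psi+O(\sigma^3)\,,\qquad X\chi_{n'}\Theta\Psi=\Theta X\Psi+O(\sigma^3)\,.
\]
As $\chi_{n'}T\chi_{n'}\leq\chi_{n'}X^*X\chi_{n'}$, we get $\|Q\Psi\|^2\leq\|X\Psi\|^2+O(\sigma^2)$.
\end{proof}

We call $B\in\F_+$ \emph{convergent} if $B_R\Phi$ and $B_R^*\Phi$ converge as $R\to\infty$ for every $\Phi\in\D$. In any representation, convergence can now be tested on a single vector. Fix $q_1\in(1,q)$ and put $R_k=\exp(q_1^k)$.

\begin{thm}\label{onevector}
Let $\Psi\in\D$ be cyclic for $\F$ and let $B\in\F_+$. If
\begin{equation}\label{sum}
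 \sum_k\ \sup_{R_k\leq R\leq R_{k+1}}\|(B_R-B_{R_k})\Psi\|<\infty\,,
\end{equation}
then $B$ is convergent.
\end{thm}
\begin{proof}
For large $k$ and $R\in[R_k,R_{k+1}]$, the difference $B_R-B_{R_k}$ is a creation packet of scale $\tau_1R_k$. Since $\sum R_k^{-\delta/8}<\infty$, Proposition~\ref{huygens} shows that $B_R^\#\chi_nA\Psi$ is Cauchy for each $A\in\F_c$. The set $\F_c\Psi$ is dense, because $A\{h_\rho\}\to A$ strongly as $\rho\to0$ for $A\in\F$. The operators $B_R^\#\chi_n$ are uniformly bounded, so they converge strongly for every $n$.
\end{proof}

\section{Haag-Ruelle case}\label{hr}

Assume now that there is a translation invariant unit vector $\W$, unique up to a phase. Passing to the subspace $\overline{\F\W}$, we assume that $\W$ is cyclic. Let $E_1=E(p^2=0,\ p\neq0)$ be the projection onto the one-particle space $\Hc_1$. For $B\in\F_+$ put $\psi_B=E_1B\W$. By the spectral theorem,
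\begin{equation}\label{one}
 B_R^*\W=0\,,\qquad B_R\W=\ti g(RP^-)B\W\longrightarrow\psi_B\,.
\end{equation}
Our first result needs no further assumption.

\begin{thm}\label{fock}
For $B,B'\in\F_+$ we have, strongly on $\D$,
\[
 [B_R,B_R']\to0\,,\qquad [B_R^*,B_R']\to(\psi_B,\psi_{B'})\,1\,.
\]
For $B_i,B_j'\in\F_+$ the scalar product $(B_{1R}\cdots B_{nR}\W,\,B'_{1R}\cdots B'_{n'R}\W)$ tends to zero if $n\neq n'$. If $n=n'$, it tends to $\sum_{\pi\in S_n}\prod_i(\psi_{B_i},\psi_{B'_{\pi(i)}})$.
\end{thm}
\begin{proof}
The first limit is contained in Theorem~\ref{central}. Put $Z_R=[B_R^*,B_R']$ and $z=(\psi_B,\psi_{B'})$. The vectors $Z_R\W$ are bounded. By \eqref{slow} their weak limit points are translation invariant, and by \eqref{one} $(\W,Z_R\W)\to z$. Thus $Z_R\W\to z\W$ weakly. By \eqref{ZA}, $Z_RA\W\to zA\W$ weakly for $A\in\F_c$. The dense set $\F_c\W$ is invariant under $\chi_n$, and $Z_R\chi_n$ is uniformly bounded. Hence $Z_R\to z$ weakly on $\D$.

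Now use \eqref{ZV} and \eqref{one}:
\[
 \|Z_R\W\|^2=(B_RZ_R\W,B_R'\W)=(Z_R\psi_B,\psi_{B'})+o(1)\longrightarrow|z|^2\,.
\]
So $Z_R\W\to z\W$ in norm, and the same density argument gives strong convergence on $\D$.

For the scalar products, move $B_{1R}$ to the right as $B_{1R}^*$ and commute it through until it annihilates $\W$. By \eqref{ZV}, each commutator that arises can be moved next to $\W$ at a cost $o(1)$, and there it can be replaced by its limit. Induction on $n$ completes the proof.
\end{proof}

\begin{dfn}
An operator $C\in\F$ is \emph{regular} if it satisfies \eqref{reg}.
\end{dfn}

Let $r(\mu)=\|E(0<\sqrt{P^2}\leq\mu)C\W\|$. The part of the integral \eqref{herbst} between $e^{-2^j}$ and $e^{-2^{j-1}}$ is at least $2^{j-1}\vep_j$, so \eqref{herbst} implies regularity. By the Schwarz inequality,
\[
 \sum_{J\leq j<2J}\vep_j\leq J^{1/2}\,r(e^{-2^J})\,.
\]
Hence $C$ is regular as soon as $r(\mu)=O((\log\log1/\mu)^{-s})$ for some $s>1/2$.

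\begin{thm}\label{main}
Let $\K\subseteq\Hc_1$ be the closure of the set of vectors $\psi_B$ with $B$ convergent.\\
(i) $\K$ is a translation invariant subspace, and it contains $E_1C\W$ for every regular $C\in\F$. In particular, $\K=\Hc_1$ if these vectors are dense in $\Hc_1$.\\
(ii) An operator $B\in\F_+$ is convergent if and only if $\psi_B\in\K$. The limits
\[
 a^*(\psi_B)=\lim_{R\to\infty}B_R\,,\qquad a(\psi_B)=\lim_{R\to\infty}B_R^*
\]
depend only on $\psi_B$, and not on $B$ or $g$.\\
(iii) These limits leave $\D$ invariant and satisfy the canonical commutation relations there, and $a(\psi_B)\W=0$. The scattering states
\[
 \lim_{R\to\infty}B_{1R}\cdots B_{nR}\W=a^*(\psi_{B_1})\cdots a^*(\psi_{B_n})\W
\]
exist for all convergent $B_i$. They define an isometry of the symmetric Fock space over $\K$ into $\Hc$, which intertwines the translations.
\end{thm}
\begin{proof}
(i) Convergent operators form a vector space invariant under translations. By dominated convergence, this space is also invariant under $B\mapsto B\{m\}$.

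Let $C$ be regular, let $m\in C_c^\infty(\{p^0>0,\ \vp\neq0\})$, and put $B=C\{m\}$. We check \eqref{sum} for $\Psi=\W$. For $R\in[R_k,R_{k+1}]$ and $u>0$,
\[
 |\ti g(Ru)-\ti g(R_ku)|\lesssim\min\{1,\ R_{k+1}u,\ (R_ku)^{-1}\}\,.
\]
Since $R_{k+1}/R_{k+2}\leq R_{k-1}/R_k$, it follows that
\[
 \|(B_R-B_{R_k})\W\|\lesssim\big\|E(R_{k+2}^{-1}<P^-\leq R_{k-1}^{-1})\,m(P)C\W\big\|+R_{k-1}/R_k\,.
\]
The last term is summable. On $\supp m$, the ratio $p^2/p^-=p^+$ lies between two positive constants. So on the spectral set in the first term, $\log_2\log(1/\sqrt{p^2})$ stays within a bounded distance of $k\log_2q_1$, for large $k$. That term is therefore $\lesssim\sum\vep_j(C)$, summed over $|j-k\log_2q_1|\leq\mathrm{const}$. Each $j$ occurs for boundedly many $k$, so \eqref{sum} holds.

By Theorem~\ref{onevector}, $B$ is convergent, and $m(P)E_1C\W\in\K$. Letting $m$ increase to $1$ gives $E_1C\W\in\K$.

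(ii) Let $\psi_B\in\K$. Fix $m$ as above, with $0\leq m\leq1$ and $m=1$ near the transfer of $B$. Choose $\omega>0$ with $p^0\geq\omega$ on $\supp m$. Given $\epsilon>0$, there is a convergent $B'$ with $\|\psi_B-\psi_{B'}\|<\epsilon$. Replacing $B'$ by $B'\{m\}$ preserves both properties and puts its transfer in $\supp m$. Proposition~\ref{huygens} and \eqref{one} give
\begin{equation}\label{cont}
 \limsup_{R\to\infty}\|(B_R-B_R')^\#\chi_nA\W\|\leq\sqrt{n+1}\,\|A\|\,\|\psi_B-\psi_{B'}\|\,.
\end{equation}
As $\epsilon$ is arbitrary, $B_R^\#\chi_nA\W$ is Cauchy for all $A\in\F_c$, and $B$ is convergent. The converse holds by definition. Inequality \eqref{cont} also shows that the limit depends only on $\psi_B$. To compare two weights $g$ and $g'$, apply Proposition~\ref{huygens} with $d\nu=(g_R-g'_R)\,d\tau$.

(iii) The approximants have transfers in a fixed compact set and are uniformly bounded in each norm $\|\cdot\|_\La$. Hence the limits preserve $\D$, and products of approximants converge to products of limits. The commutation relations and the isometry follow from Theorem~\ref{fock}. Covariance follows from $B(x)_R=B_R(x)$.
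\end{proof}

We finally treat the approximants of \cite{dh15}. Let $l=t+\vec l$ with $|\vec l\,|=1$. Let $f(s,l)$ be smooth and such that $\partial_s^jf$ and its angular derivatives are $O(\br{s}^{-j-1-\epsilon})$ for all $j$, with some $\epsilon>2$. Put
\[
 C[g_R,f]=\int g_R(r)\,\frac{r}{2\pi}\,C(st+rl)\,f(s,l)\,ds\,d\W(l)\,dr\,.
\]
Let $C\in\F$ be smooth under translations, with all commutators of derivatives of $C$ and $C^*$ of $\kappa$-type. Let $C^k_\pm$ arise from $C$ by the multiplier $e^{\mp ik\pi/2}\max\{\pm p^0,0\}^k$. By \cite[Theorem 3(ii)]{dh15},
\begin{equation}\label{dhbound}
 \limsup_{R\to\infty}\|C^k_\pm[g_R,f](1+H)^{-1}\|<\infty\qquad\text{for all }k>3/2\,.
\end{equation}
The next statement provides the strong limits postulated in Assumption~2 of \cite{dh15}.

\begin{cor}\label{cyl}
Let $k>3/2$. If $E_1C\W\in\K$, then $C^k_+[g_R,f](1+H)^{-1}$ converges strongly. If $E_1C^*\W\in\K$, then so does $C^k_-[g_R,f](1+H)^{-1}$.
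\end{cor}
\begin{proof}
By \eqref{dhbound} it suffices to prove convergence on $\D$. We first cut off small and large energy transfers. Let $\xi\in C_c^\infty(\mR)$ equal $1$ near $0$, and let $0<\alpha<k-3/2$. The functions
\[
 \max\{\pm p^0,0\}^\alpha\,\xi(p^0/\eta)\qquad\text{and}\qquad 1_{\pm p^0>0}\,\big(1-\xi(\eta p^0)\big)/|p^0|
\]
are transforms of functions of time with $L^1$-norms $\lesssim\eta^\alpha$ and $\lesssim\eta$, respectively. Apply them to $C_\pm^{k-\alpha}$ and $C_\pm^{k+1}$ and use \eqref{dhbound}. This shows that the two cutoffs change the operator by an error which tends to zero with $\eta$, uniformly for large $R$. On vectors of bounded energy we may then also cut off large spatial transfers, without any error. Since the case of the lower sign is the adjoint one, it remains to treat $C\{m\}[g_R,f]$ and its adjoint, where $m$ is smooth and compactly supported in some set $\{p^0\geq\omega\}$, $\omega>0$.

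The smearing $[g_R,f]$ has the multiplier
\[
 \frac1{2\pi}\int g_R(r)\,r\,e^{ir(p^0-\vp\cdot\vec l\,)}\,\ti f(p^0,l)\,d\W(l)\,dr\,,
\]
and $\ti f$ is smooth for $p^0\neq0$. Split $m$ smoothly into parts supported in $|\vp|\leq\omega/2$ and in $|\vp|\geq\omega/4$. On the first part, integration by parts in $r$ shows that the multiplier is $O(R^{-\infty})$ with all derivatives. On the second, the stationary phase expansion on the sphere gives
\[
 \sum_{j<J}m_j(p)\int g_R(r)\,r^{-j}e^{irp^-}dr\,,\qquad m_0(p)=i\,\ti f(p^0,t+\hat p)/|\vp|\,,
\]
with smooth $m_j$. For large $J$ the error is $O(R^{-1})$ in $C^5$, hence its inverse transform is $O(R^{-1})$ in $L^1$. (The other stationary point has the phase $rp^+$ and contributes $O(R^{-\infty})$.) The terms with $j\geq1$ give $R^{-j}$ times packets. Thus, in each norm $\|\cdot\|_\La$, the operator $C\{m\}[g_R,f]$ and its adjoint differ by $O(R^{-1})$ from $B_R$ and $B_R^*$, where $B=C\{m'\}\in\F_+$. Since $\psi_B=m'(P)E_1C\W\in\K$, Theorem~\ref{main} applies.
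\end{proof}

The commutator of $H$ with $C^k_\pm[g_R,f]$ is a multiple of $C^{k+1}_\pm[g_R,f]$. Therefore $(1+H)^jC^k_\pm[g_R,f](1+H)^{-j-1}$ also converges strongly for every $j$, and products of these approximants converge on $\D$. In particular, the scattering states of \cite{dh15} exist under \eqref{reg}, for arbitrary sets of directions.

\section{The borderline case $\kappa=2$}\label{two}

\begin{thm}\label{sharp}
There is a theory with a unique cyclic vacuum, in which all operators are smooth and regular and all commutators are of $2$-type, with the following property. For some $B\in\F_+$ with $\psi_B=0$ and some $\Psi\in\D$, the expectation value $(\Psi,B_R\Psi)$ has no limit as $R\to\infty$.
\end{thm}

The operator will be a sum of terms of norm about $1/r$. Each term responds to excitations on the past lightcone at distance about $r$, and is amplified to order one in $B_R$ when $R=r$.

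\begin{proof}
\emph{Construction.} Let $M$ be a closed ball in the open future cone in momentum space. Take the fermionic Fock space over $L^2(M,d^4p)$, with creation operators $b^*$, second quantization $\Gamma$, and $U(x)=\Gamma(e^{ip\cdot x})$. There is a mass gap, so all operators are regular and $E_1=0$. Choose unit vectors $u,u'\in C_c^\infty(\operatorname{int}M)$ with disjoint supports, and put
\[
 u_y=e^{ip\cdot y}u\,,\qquad A=b^*(u)b^*(u')\,,\qquad \Psi=A\W\,,\qquad G(y)=|(u,u_y)|^2\,.
\]
The function $(u,u_y)$ is of Schwartz class, $\ti G\geq0$, and $\ti G>0$ near the origin. Choose $m\in C_c^\infty(\{p^0>0,\ \vp\neq0\})$ such that $m\ti G$ does not vanish identically on the lightcone. Define $F_R$ by $\ti F_R=m\,\ti g(Rp^-)$, so that $C\{m\}_R=C(F_R)$ for any $C$. By the Appendix,
\begin{equation}\label{FR}
 |F_R(x)|\lesssim R^{-2}\,\br{|\vx|-x^0}^{-N}\br{\dist(x^0,[\tau_1R,\tau_2R])}^{-N}
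\end{equation}
for every $N$. In particular, $\|F_R\|_1\lesssim R$.

Put $w_r(y)=r^2(F_r+\overline{F_r})(-y)$. By \eqref{FR} there is a constant $L$ such that
\begin{equation}\label{wr}
 |w_r(y)|\lesssim\br{d(y)}^{-N},\quad \|w_r\|_1\lesssim r^3,\quad
 \int_{|y|>s/2}|w_r|\,dy\lesssim s^{-2}\ \ (s\geq Lr)\,.
\end{equation}
With a small constant $\epsilon>0$, to be fixed below, define
\[
 k_r=\int w_r(y)\,|u_y\rangle\langle u_y|\,dy\,,\qquad v_r=e^{i\epsilon k_r}\,,\qquad C_r=r^{-1}\big(\Gamma(v_r)-1\big)\,.
\]
The operator $k_r$ is selfadjoint and of trace class. It annihilates all translates of $u'$, and $\|k_r\|\lesssim\|w_r\|_\infty\lesssim1$ by the Plancherel theorem. Let $r_j=2^{j^2}$ and $C=\sum_{j\geq1}C_{r_j}$. Let $\F$ be generated by the Schwartz smearings of $A$ and $C$, restricted to its cyclic subspace $\overline{\F\W}$. This subspace contains $\Psi$. We take $B=C\{m\}$.

\emph{Commutators.} It suffices to consider $A$, $C$ and their adjoints. The commutators $[A^\#,A^\#(z)]$ decay rapidly in $z$. By \eqref{wr},
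\[
 \|[\Gamma(v_r),A^\#(z)]\|\leq\|(v_r-1)u_z\|\lesssim\int|w_r(y)|\,|(u_y,u_z)|\,dy\lesssim\br{d(z)}^{-N}
\]
uniformly in $r$. So $[C^\#,A^\#]$ is of $2$-type.

For a unitary $v$ with $v-1$ of trace class, $\|\Gamma(v)-1\|\leq\|v-1\|_1$, as one sees by diagonalizing $v$. Hence $\|[\Gamma(v),\Gamma(v')]\|\leq\|[v,v']\|_1$ for unitaries $v,v'$ of this kind. Also, $\|[e^{ik},e^{ik'}]\|_1\leq\|[k,k']\|_1$ for selfadjoint $k,k'$. Therefore
\begin{align*}
 rr'\,\|[C_r^\#,C^\#_{r'}(z)]\|&\lesssim\int|w_r(y)\,w_{r'}(y')|\,|(u_y,u_{y'+z})|\,dy\,dy'\\
 &\lesssim\int|w_{r'}(y')|\,\br{d(y'+z)}^{-5}dy'\,.
\end{align*}
By symmetry let $r'\leq r$, and put $d=d(z)$. If $d\geq Lr'$, split the last integral at $|y'|=d/2$. By \eqref{wr} it is $\lesssim r'^3d^{-5}+d^{-2}\lesssim d^{-2}$. If $d<Lr'$, use the trivial bound $8/(rr')$ on the commutator. For $d\geq1$, summation gives
\[
 \|[C^\#,C^\#(z)]\|\lesssim d^{-2}\Big(\sum_jr_j^{-1}\Big)^2+\Big(\sum_{r_j>d/L}r_j^{-1}\Big)^2\lesssim d^{-2}\,.
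\]

\emph{Failure of convergence.} We have $(\Psi,C_r(x)\Psi)=r^{-1}(u,(v_r(x)-1)u)$, where $v_r(x)$ denotes the translate of $v_r$. The $L^1$-norm of this function of $x$ is $\lesssim r^{-1}\|w_r\|_1\lesssim r^2$, and its supremum is at most $2/r$. With \eqref{FR} this gives
\begin{equation}\label{off}
 |(\Psi,C_r(F_R)\Psi)|\lesssim\min\{R/r,\ r^2/R^2\}\,.
\end{equation}
For $R=r$ we expand in $\epsilon$. We have $(u,k_r(x)u)=r^2\big((F_r+\overline{F_r})*G\big)(x)$, and $\ti F_r(p)\ti F_r(-p)=0$. Hence, for large $r$,
\[
 \int F_r(x)\,(u,k_r(x)u)\,dx=\frac{r^2}{(2\pi)^4}\int|m(p)|^2\,|\ti g(rp^-)|^2\,\ti G(p)\,dp\geq cr
\]
with $c>0$, by the substitution $p^0=|\vp|+s/r$. Since $\|k_r\|\lesssim1$ and $\|F_r\|_1\lesssim r$, it follows that
\[
 |(\Psi,C_r(F_r)\Psi)|\geq c\epsilon-c'\epsilon^2
\]
with $c'$ independent of $r$ and $\epsilon$. Fix $\epsilon$ so that the right side is positive. By \eqref{off}, $(\Psi,B_R\Psi)$ then stays away from zero along $R=r_j$, and tends to zero along $R=\sqrt{r_jr_{j+1}}$.
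\end{proof}

\section{Conclusions and outlook}

Decay of commutators with exponent $\kappa>2$ and positivity of energy already determine the algebraic structure of massless asymptotic fields. In the vacuum representation they give the canonical commutation relations and the Fock scalar product. They also reduce the existence of the limit fields to a property of one-particle vectors, which holds under the weak condition \eqref{reg}. The exponent cannot be lowered.

It remains open whether $\K=\Hc_1$ in every such theory. In strictly local theories no spectral condition is needed \cite{bu77}, and Theorem~\ref{main} does not recover that fact. The reason is that our estimates compare the times $R$ and $R'$ only for $R'\leq R^q$. Successive windows of this size must be added in norm, and this produces the sum \eqref{reg} in place of the automatically finite $\sum\vep_j^2$. In representations without a vacuum, Theorem~\ref{onevector} reduces the problem to one vector, but we have no general way to verify \eqref{sum}.

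\section*{Appendix}
\setcounter{section}{0}
\renewcommand{\thesection}{\Alph{section}}

\section{Wave packets}

\begin{proof}[Proof of Lemma~\ref{wave}]
Note that $\tau\vth^2\geq R^{4\ga}$. With $\omega=|\vp|$ we have
\[
 \tau^{-1}(-\Delta_p-\tau^2)\big(e^{-i\tau\omega}\vph_a\big)=e^{-i\tau\omega}L_\tau\vph_a\,,\qquad
 L_\tau=2i(\partial_\omega+\omega^{-1})-\tau^{-1}\Delta_p\,.
\]
Thus multiplication of $\vph_{a,\tau}$ by $(|\vy|^2-\tau^2)/\tau$ corresponds to applying $L_\tau$ to $\vph_a$. Radial derivatives of $\vph_a$ cost a constant. Each pair of angular derivatives costs $\vth^{-2}$ and comes with a factor $\tau^{-1}$. So $L_\tau^N\vph_a$ is uniformly bounded, and it is supported in a set of volume $\lesssim\vth^2$. Since $\big||\vy|^2-\tau^2\big|/\tau\geq\big||\vy|-\tau\big|$, the Plancherel theorem gives the weighted $L^2$-bound.

Let $b=|\vy-\tau\vn_a|\geq2\tau\vth$. On $\supp\vph_a$ the phase $\vp\cdot\vy-\tau|\vp|$ has gradient of length at least $b/2$, and its higher derivatives are $\lesssim\tau\leq b/\vth$. Each integration by parts therefore gains a factor $(\vth b)^{-1}$, so $|\vph_{a,\tau}(\vy)|\lesssim(\vth b)^{-N}$. The integral over this region is $\lesssim\vth^{-3}(\tau\vth^2)^{3-N}$ for all $N>3$, which is $O(R^{-\infty})$.

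In the ball $b\leq2\tau\vth$ we have $|\hat y-\vn_a|\leq4\vth$. Every sphere meets this ball in a set of area $\lesssim(\tau\vth)^2$. Hence the integral of $\br{|\vy|-\tau}^{-2}$ over the ball is $\lesssim(\tau\vth)^2$. The Schwarz inequality and the weighted $L^2$-bound now give
\[
 \int_{b\leq2\tau\vth}\br{|\vy|-\tau}^N|\vph_{a,\tau}(\vy)|\,d^3y\lesssim\tau\vth^2
\]
for every $N$. The remaining two assertions follow.
\end{proof}

\begin{proof}[Proof of \eqref{FR}]
We use the standard dispersive estimate $\|\vph_\tau\|_\infty\lesssim\tau^{-1}$ for the wave equation. For $\vph$ supported in a fixed compact subset of $\mR^3\setminus0$, its constant depends on finitely many derivatives of $\vph$. Applied to $L_\tau^N\vph$, it gives $|\vph_\tau(\vy)|\lesssim\tau^{-1}\br{|\vy|-\tau}^{-N}$. Choose $\vph=1$ near the spatial projection of $\supp m$. Then $F_R$ is the convolution of $g_R(x^0)\vph_{x^0}(\vx)$ with the fixed Schwartz function whose transform is $m$, and \eqref{FR} follows.
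\end{proof}

\begin{thebibliography}{99}
\bibitem{ad17} S. Alazzawi, W. Dybalski, Compton scattering in the Buchholz-Roberts framework of relativistic QED, Lett. Math. Phys. \textbf{107} (2017); arXiv:1509.03997.
\bibitem{bo66} H.-J. Borchers, Energy and momentum as observables in quantum field theory, Commun. Math. Phys. \textbf{2} (1966) 49--54.
\bibitem{bu77} D. Buchholz, Collision theory for massless bosons, Commun. Math. Phys. \textbf{52} (1977) 147--173.
\bibitem{bu82} D. Buchholz, The physical state space of quantum electrodynamics, Commun. Math. Phys. \textbf{85} (1982) 49--71.
\bibitem{bu90} D. Buchholz, Harmonic analysis of local operators, Commun. Math. Phys. \textbf{129} (1990) 631--641.
\bibitem{dh15} P. Duch, A. Herdegen, Massless asymptotic fields and Haag-Ruelle theory, Lett. Math. Phys. \textbf{105} (2015); arXiv:1410.7665.
\bibitem{du17} M. Duell, Strengthened Reeh-Schlieder property and scattering in quantum field theories without mass gaps, Commun. Math. Phys. \textbf{352} (2017); arXiv:1603.07512.
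\bibitem{dy05} W. Dybalski, Haag-Ruelle scattering theory in presence of massless particles, Lett. Math. Phys. \textbf{72} (2005); arXiv:hep-th/0412226.
\bibitem{hr71} I. Herbst, One-particle operators and local internal symmetries, J. Math. Phys. \textbf{12} (1971) 2480--2490.
\bibitem{he14} A. Herdegen, On energy-momentum transfer of quantum fields, Lett. Math. Phys. \textbf{104} (2014); arXiv:1405.5317.
\end{thebibliography}

\end{document}
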